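\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\D{\mathcal D}

\begin{document}

\title{Optimal transport for multifractal random measures\\ in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rhodes and Vargas proved that a non-degenerate multifractal random measure can be
sent to the Lebesgue measure by a finite composition of optimal transport maps, and
deduced that it is the volume form of a Riemannian metric. We give a short proof of
their theorem, which also shows that a single map always suffices. A first moment
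computation proves that these measures vanish on all porous sets, hence on the set
where a convex function is not differentiable. The quadratic Monge problem
therefore has a unique solution, however strong the intermittency.
\end{abstract}

{\footnotesize\noindent{\bf Key words or phrases:} Random measures, multiplicative
chaos, optimal transport, porosity, scale invariance.}

\section{Introduction}

Let $\omega$ be a logarithmically correlated, infinitely divisible random
distribution on $\R^m$. The associated multifractal random measure (MRM) is given by
the formal expression
\begin{equation}\label{formal}
M(A)=\int_A e^{\omega(x)}\,dx .
\end{equation}
The Gaussian case is Kahane's multiplicative chaos \cite{kah}. The measures
considered here were constructed in \cite{BM} for $m=1$ and in \cite{rv2} for every
$m$. Their intermittency is measured by a number $\psi'(1)<m$, and they are
stochastically scale invariant: after a zoom, the law of $M$ is the same up to a
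random constant factor.

Rhodes and Vargas \cite{RV} asked for an optimal way of transporting $M$ to the
Lebesgue measure on a ball. The usual form of Brenier's theorem \cite{Bre,Vil}
requires the source measure to vanish on sets of Hausdorff dimension at most $m-1$.
They verified this when $\psi'(1)<1$. For $1\leq\psi'(1)<m$ the criterion is not
available, and their main theorem provides a transport in $n$ steps, for some $n$.
Its proof factors $M$ into $n$ weakly intermittent chaoses, estimates the dimension
of each one in a random metric built from the previous ones, and proceeds by
induction. The number of steps used tends to infinity as $\psi'(1)$ approaches $m$.

The purpose of this paper is to prove that theorem with $n=1$. We need no
factorization, no induction and no dimension estimate. The only sets that matter in
Brenier's theorem are those where a convex function is not differentiable. These are
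countable unions of porous sets, that is, of sets with a hole of fixed relative size
at every place and scale. By scale invariance, the proportion of mass that $M$ puts
in such a hole has the same law at all small scales. This prevents $M$ from charging
any porous set.

The convex analysis involved is classical. Non-differentiability sets were described
by Zaj\'{\i}\v{c}ek \cite{Zaj}, and the resulting sharp form of Brenier's theorem is
due to Gangbo and McCann \cite{GM}, with a converse by Gigli \cite{Gig}. We reprove
the little that we need. Our contribution is Theorem~\ref{th:porous} and its use in
this problem. It is a random counterpart of the familiar fact that doubling measures
vanish on porous sets \cite[Proposition 3.4]{JJ}. Porosity has been studied through
the statistics of successive magnifications in \cite{KSS}, and for discrete random
cascades in \cite[Section 6]{Shm} and \cite{BJ}.

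\section{Background and main results}

\subsection{The measures and their scaling}\label{sec:mrm}

The setting is that of \cite{RV}. Consider an infinitely divisible law with
characteristic function $e^{\varphi}$, L\'evy measure $\nu$ and Laplace exponent
$\psi(q)=\varphi(-iq)$. We assume
$$\psi(1)=0,\qquad \psi(2)<\infty,\qquad \int_{[-1,1]}|x|\,\nu(dx)<\infty .$$
Let $H$ be the Haar probability measure on the orthogonal group $G$ of $\R^m$, and
let $\theta=y^{-2}\,dt\,dy$ on $S=\R\times(0,\infty)$. Let $\mu$ be an independently
scattered random measure on $G\times S$ with
$\E[e^{iq\mu(A)}]=e^{\varphi(q)\,H\otimes\theta(A)}$. For $0<l<T$, set
$$\omega_l(x)=\mu(C_l(x)),\qquad
C_l(x)=\big\{(g,t,y):\ y\geq l,\ |t-(gx)_1|\leq \tfrac12\min(y,T)\big\}.$$
The MRM $M$ is the almost sure limit of $e^{\omega_l(x)}dx$ as $l\to0$. For a cube
$Q$, the variable $M(Q)$ is the limit of a positive martingale with mean $|Q|$, the
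Lebesgue measure of $Q$. Hence $\E[M(Q)]\leq|Q|$.

The next statement comes with the construction. It is also the starting point of
\cite{RV}, and it is the only result on MRM that we quote.

\begin{theorem}[\cite{rv2}]\label{th:mrm}
Assume $\psi'(1)<m$. Then $M$ is stationary, and it is non-zero with positive
probability. For every $\lambda\in(0,1]$,
$$(M(\lambda A))_{A\subset B(0,T/2)}\stackrel{\rm law}{=}
(\lambda^m e^{\Omega_\lambda}M(A))_{A\subset B(0,T/2)},$$
where $\Omega_\lambda$ is independent of $M$ and
$\E[e^{iq\Omega_\lambda}]=\lambda^{-\varphi(q)}$.
\end{theorem}

{\it From now on $\psi'(1)<m$.} Fix a cube $Q_0=[0,a)^m$ contained in $B(0,T/2)$ and
put $W_\lambda=\lambda^me^{\Omega_\lambda}$. Stationarity and $\psi(1)=0$ give, for
all $x\in\R^m$ and $\lambda\in(0,1]$,
\begin{equation}\label{scaling}
(M(x+\lambda A))_{A\subset Q_0}\stackrel{\rm law}{=}(W_\lambda M(A))_{A\subset Q_0},
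\qquad \E[W_\lambda]=\lambda^m ,
\end{equation}
with $W_\lambda>0$ independent of $M$. We also recall the standard zero--one
argument for the support (compare \cite[Proposition 2.2]{RV}).

\begin{proposition}\label{support}
Almost surely, $M$ gives positive mass to every non-empty open set.
\end{proposition}

\noindent{\it Proof.} Fix a cube $Q$. For each $l$, the field $\omega_l$ is almost
surely bounded on $Q$. Indeed, its Gaussian part is continuous because
$H\otimes\theta(C_l(x)\triangle C_l(x'))\leq 2|x-x'|/l$, and the jumps of $\mu$ in
the set $\bigcup_{x\in Q}C_l(x)$, which has finite measure, are absolutely summable.
So $M(Q)>0$ if and only if $\lim_{l'\to0}\int_Qe^{\omega_{l'}-\omega_l}\,dx>0$. This
condition involves only the restriction of $\mu$ to $\{y<l\}$, and $l$ is arbitrary.
By Kolmogorov's law it has probability $0$ or $1$. Probability $0$ would force $M=0$
almost surely, by stationarity. We conclude by letting $Q$ range over the cubes with
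rational vertices.\qed

\subsection{Optimal transport for MRM}

For an integer $L\geq2$ and $j\geq0$, let $\D_j$ be the partition of $\R^m$ into the
cubes $L^{-j}(az+Q_0)$, $z\in\Z^m$. Each cube of $\D_j$ is the union of $L^m$ cubes
of $\D_{j+1}$, its {\it children}. We call a set $E\subset\R^m$ {\it $L$-porous} if
every cube of every $\D_j$ has a child disjoint from $E$. We call it {\it porous} if
it is $L$-porous for some $L$.

\begin{theorem}\label{th:porous}
Almost surely, every porous set is contained in a Borel set of zero $M$-measure.
\end{theorem}

The exceptional event does not depend on the set, so the theorem applies to sets
chosen after looking at $M$. Porous sets are much more special than sets of small
dimension. For instance, a doubling measure in the plane charges no porous set, yet
it can charge a rectifiable curve \cite{GKS}.

Let $B_R$ be the closed ball with center $0$ and radius $R$, and let $C_R=|B_R|$.
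Write $\lambda_R$ and $\overline M$ for the restrictions to $B_R$ of the Lebesgue
measure and of $M$, each normalized to have mass $1$. The vocabulary of transport is
recalled in Appendix~\ref{app}.

\begin{theorem}\label{th:monge}
Almost surely, there are convex functions $u,v:\R^m\to\R$ and Borel sets
$B,B'\subset B_R$, with $\overline M(B)=\lambda_R(B')=1$, such that:
\begin{enumerate}
\item $\Gamma=\nabla u$ is a bijection from $B$ onto $B'$, with inverse
$\chi=\nabla v$;
\item $\Gamma_\#\overline M=\lambda_R$ and $\chi_\#\lambda_R=\overline M$;
\item up to $\overline M$-null sets, $\Gamma$ is the unique minimizer in
\begin{equation}\label{monge}
\inf_{\substack{\Phi:B_R\to B_R\\ \Phi_\#\overline M=\lambda_R}}
\int_{B_R}|\Phi(x)-x|^2\,\overline M(dx).
\end{equation}
\end{enumerate}
\end{theorem}

\subsubsection{The theorems of Rhodes and Vargas}

Given $n\geq1$, let $\omega^{(1)}_l,\dots,\omega_l^{(n)}$ be independent fields
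constructed as in subsection~\ref{sec:mrm} with exponent $\varphi/n$. Following
\cite{RV}, set
$$M^{(0)}(dx)=dx,\qquad
M^{(k)}(dx)=\lim_{l\to0}e^{\omega_l^{(k)}(x)}M^{(k-1)}(dx),$$
and identify $M$ with $M^{(n)}$. For $n=1$ this is just the definition of $M$. Here
is the main theorem of \cite{RV}, Theorem 2.5 there.

\begin{theorem}\label{th:main}
Assume $1\leq\psi'(1)<m$. There is an integer $n\geq1$ such that, almost surely,
there exist gradients of convex functions $T^{(1)},\dots,T^{(n)}$ with the following
property. Put $\varphi^{(0)}={\rm Id}$ and
$\varphi^{(k)}=T^{(1)}\circ\cdots\circ T^{(k)}$. For $k=1,\dots,n$, the map
$\varphi^{(k)}$ pushes $\overline M^{(k)}$ forward to $\lambda_R$ and attains
$$\inf_{\substack{\Phi:B_R\to B_R\\ \Phi_\#\overline M^{(k)}=\lambda_R}}
\int_{B_R}|\Phi(x)-\varphi^{(k-1)}(x)|^2\,\overline M^{(k)}(dx).$$
\end{theorem}

Theorem~\ref{th:monge} gives this with the best possible value $n=1$, and adds
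uniqueness. Problem \eqref{monge} is the one that \cite{RV} leaves unsolved for
$\psi'(1)\geq1$, and for which the multistep transport was introduced as a
substitute. The intermediate measures used there to reach the conclusion are no
longer needed. We also recover the geometric corollary
\cite[Theorems 2.4 and 2.6]{RV}, for all $\psi'(1)<m$ at once.

\begin{theorem}\label{th:riem}
Almost surely, there are a compact Riemannian manifold with boundary $(C,g)$ and a
Borel set $B\subset B_R$ such that:
\begin{enumerate}
\item $M(B_R\setminus B)=0$, and $B$ is dense in $B_R$ for the Euclidean topology;
\item $C$ is the completion of $B$ for the geodesic distance of $g$;
\item the Riemannian volume agrees with $M$ on $B$ and vanishes on $C\setminus B$;
\item $\Gamma$ extends to a global chart $C\to B_R$, in which
$$g=c^2(dx_1^2+\dots+dx_m^2),\qquad c=\big(M(B_R)/C_R\big)^{1/m}.$$
\end{enumerate}
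\end{theorem}

\begin{remark}
The constant is printed in \cite{RV} without the exponent $1/m$. This exponent is
forced by item 3, since the total volume of $C$ is $c^mC_R$.
\end{remark}

\section{Applications}

The two applications proposed in \cite{RV} can now be based on the single map
$\Gamma$. Neither is used in the proofs.

\subsection{The random metric}

The geodesic of $C$ from $x$ to $y$ is
$t\mapsto\Gamma^{-1}\big((1-t)\Gamma(x)+t\Gamma(y)\big)$, where $\Gamma$ denotes the
chart of Theorem~\ref{th:riem}. By uniqueness in \eqref{monge}, the metric is
determined, up to $M$-null sets, by the restriction of $M$ to $B_R$. It involves no
choice of $n$ or of a factorization of $M$. We do not address the KPZ-type
conjecture of \cite{RV} on the dimension of the geodesics.

\subsection{Random change of time}

Let $W$ be a Gaussian white noise on $\R^m$, independent of $M$. Given $M$, the
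process $A\mapsto c^{m/2}\,W(\Gamma(A\cap B))$, indexed by the Borel subsets of
$B_R$, is centered Gaussian with covariance $M(A\cap A')$. This follows from the
injectivity of $\Gamma$ on $B$ and from \eqref{volume} below. A white noise with
intensity $M$ is thus obtained from the standard one by the gradient of one convex
function.

\section{Proofs}

\subsection{The key estimate: proof of Theorem \ref{th:porous}}

By countability and stationarity, we may fix $L$ and consider only $L$-porous
subsets of $Q_0$. For a cube $Q$ of $\D_j$, let $F(Q)$ be the smallest $M$-mass of a
child of $Q$. For integers $t\geq1$ and $j\geq0$, put
$$Z_j(t)=\sum_{Q\in\D_j,\ Q\subset Q_0}\big(M(Q)-tF(Q)\big)_+ .$$
Each summand is a positively homogeneous function, of degree one, of the masses of
the children of $Q$. By \eqref{scaling} it has the law of $W_{L^{-j}}Z_0(t)$. There
are $L^{jm}$ summands and $\E[W_{L^{-j}}]=L^{-jm}$, so
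$$\E[Z_j(t)]=\E\big[\big(M(Q_0)-tF(Q_0)\big)_+\big]\qquad\text{for every }j.$$
The right-hand side tends to $0$ as $t\to\infty$ by dominated convergence, because
$M(Q_0)$ is integrable and $F(Q_0)>0$ almost surely (Proposition~\ref{support}).
Fatou's lemma now gives
\begin{equation}\label{event}
\inf_{t\geq1}\ \liminf_{j\to\infty}Z_j(t)=0\qquad\text{almost surely.}
\end{equation}

Fix a realization satisfying \eqref{event}, and let $E\subset Q_0$ be any $L$-porous
set. Let $E_j$ be the union of the cubes of $\D_j$ that meet $E$. These sets decrease
and contain $E$. Each cube $Q\in\D_j$ has a child disjoint from $E_{j+1}$, so
$F(Q)\leq M(Q\setminus E_{j+1})$. Therefore
$$M(Q)\leq t\,M(Q\setminus E_{j+1})+\big(M(Q)-tF(Q)\big)_+ .$$
Summing over the cubes that make up $E_j$, we get
$$M(E_j)\leq t\,M(E_j\setminus E_{j+1})+Z_j(t).$$
The sets $E_j\setminus E_{j+1}$ are disjoint subsets of $Q_0$, so their masses tend
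to $0$. Hence $M(\bigcap_jE_j)\leq\liminf_jZ_j(t)$ for every $t$, and \eqref{event}
yields $M(\bigcap_jE_j)=0$.\qed

\subsection{Singular points of convex functions}

The following lemma is an elementary special case of \cite{Zaj}.

\begin{lemma}\label{convex}
Let $u:\R^m\to\R$ be convex and $R$-Lipschitz. The set where $u$ is not
differentiable is a countable union of porous sets.
\end{lemma}

\noindent{\it Proof.} For $1\leq i\leq m$ and rationals $\alpha<\beta$, let $E$ be
the set of points at which $u$ has subgradients $p,q$ with $p_i\leq\alpha$ and
$q_i\geq\beta$. The union of these countably many sets is the set of points with more
than one subgradient, that is, the non-differentiability set. We show that $E$ is
porous.

Write $\hat x$ for $x$ with its $i$-th coordinate removed. Let $x,y\in E$ with
$x_i>y_i$. Choose $p\in\partial u(x)$ with $p_i\leq\alpha$ and $q\in\partial u(y)$
with $q_i\geq\beta$. Since $\partial u$ is monotone and $|p-q|\leq2R$,
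$$0\leq\langle x-y,p-q\rangle\leq-(\beta-\alpha)(x_i-y_i)+2R\,|\hat x-\hat y|.$$
Thus $x_i-y_i\leq K|\hat x-\hat y|$ with $K=2R/(\beta-\alpha)$. Take an integer
$L>2+K\sqrt m$. In any cube of $\D_j$, consider the two children at the opposite ends
of a row parallel to the $i$-th axis, and let $s$ be their side. If both met $E$, we
would have $(L-2)s\leq K\sqrt m\,s$, which is false.\qed

\subsection{Proof of Theorems \ref{th:monge} and \ref{th:main}}

What follows is the usual proof of Brenier's theorem. Fix a realization for which the
conclusions of Proposition~\ref{support} and Theorem~\ref{th:porous} hold. Let $\pi$
be any optimal coupling of $(\overline M,\lambda_R)$. By Theorem~\ref{th:KS}, there is
an $R$-Lipschitz convex function $u$ with $y\in\partial u(x)$ for $\pi$-almost every
$(x,y)$. By Lemma~\ref{convex} and Theorem~\ref{th:porous}, $u$ is differentiable
$\overline M$-almost everywhere. Hence
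$$\pi=({\rm Id},\Gamma)_\#\overline M,\qquad \Gamma=\nabla u .$$
In particular $\Gamma_\#\overline M=\lambda_R$. Every competitor $\Phi$ in
\eqref{monge} defines a coupling $({\rm Id},\Phi)_\#\overline M$ with the same cost as
$\Phi$, so $\Gamma$ is a minimizer. If $\Phi$ is another minimizer, the average of the
two couplings is optimal. By the above it is carried by the graph of a map, which
forces $\Phi=\Gamma$ $\overline M$-almost everywhere.

Now exchange the two coordinates. Theorem~\ref{th:KS} gives a convex function
$v:\R^m\to\R$ with $x\in\partial v(y)$ for $\pi$-almost every $(x,y)$, and $v$ is
differentiable Lebesgue-almost everywhere. So $\pi$ is carried by the Borel set
$$\Sigma=\{(x,y)\in B_R\times B_R:\ \nabla u(x)\text{ and }\nabla v(y)\text{ exist},\
y=\nabla u(x),\ x=\nabla v(y)\}.$$
Its projections $B=\{x:(x,\nabla u(x))\in\Sigma\}$ and
$B'=\{y:(\nabla v(y),y)\in\Sigma\}$ are Borel, and
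$\overline M(B)=\lambda_R(B')=1$. The maps $\Gamma$ and $\chi=\nabla v$ are inverse
bijections between them, and $\chi_\#\lambda_R=\overline M$. This proves
Theorem~\ref{th:monge}.

For Theorem~\ref{th:main}, take $n=1$ and $T^{(1)}=\Gamma$. Then $M^{(1)}=M$,
$\varphi^{(1)}=\Gamma$ and $\varphi^{(0)}={\rm Id}$, so the minimization problem in
the statement is \eqref{monge}.\qed

\subsection{Proof of Theorem \ref{th:riem}}

We pull back the Euclidean structure, as in \cite{RV}. The sets $B$ and $B'$ have
full measure for $\overline M$ and $\lambda_R$. Both are therefore dense in $B_R$,
the first by Proposition~\ref{support}. This gives item 1.

Equip $B$ with the distance $d(x,y)=c\,|\Gamma(x)-\Gamma(y)|$, and let $C$ be its
completion. Since $B'$ is dense, $\Gamma$ extends to an isometry from $C$ onto
$(B_R,c\,|\cdot|)$. Use this isometry as a chart, and let $g$ be the pullback of
$c^2(dx_1^2+\dots+dx_m^2)$. The ball is convex, so the geodesic distance of $g$ is
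$d$. This gives items 2 and 4.

Finally, $\Gamma$ and $\chi$ are Borel maps, so the two topologies of $B$ have the
same Borel sets. The volume of such a set $A$ is
\begin{equation}\label{volume}
c^m\,|\Gamma(A)|=M(B_R)\,\lambda_R(\chi^{-1}(A))=M(A),
\end{equation}
and the volume of $C\setminus B$ is $c^m|B_R\setminus B'|=0$.\qed

\appendix

\section{Background on optimal transport}\label{app}

Let $\rho,\rho'$ be probability measures on $B_R$. For a Borel map $\Phi$ we write
$\Phi_\#\rho=\rho\circ\Phi^{-1}$. A coupling of $(\rho,\rho')$ is a probability
measure $\pi$ on $B_R\times B_R$ with these marginals. It is optimal if it minimizes
$\int|x-y|^2\,d\pi$ among all couplings.

The subdifferential $\partial u(x)$ of a convex function $u$ is the set of $p$ such
that $u(z)\geq u(x)+\langle p,z-x\rangle$ for all $z$. If $u$ is finite on $\R^m$,
it is differentiable at $x$ exactly when $\partial u(x)$ is a single point. Such
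points form a Borel set of full Lebesgue measure, on which $\nabla u$ is continuous
\cite[Theorems 25.1 and 25.5]{Roc}.

From transport theory we use only the existence of optimal couplings and the
Knott--Smith criterion \cite[Theorems 1.3 and 2.12(i)]{Vil}. They assume no
regularity of the measures.

\begin{theorem}\label{th:KS}
Any two probability measures on $B_R$ have an optimal coupling. For every optimal
coupling $\pi$, there is an $R$-Lipschitz convex function $u:\R^m\to\R$ such that
$y\in\partial u(x)$ for all $(x,y)$ in the support of $\pi$.
\end{theorem}

The criterion is usually stated with a proper lower semicontinuous convex function
$u_0$. To obtain the form above, take
$$u(z)=\sup_{(x,y)\in{\rm Supp}\,\pi}\big(u_0(x)+\langle y,z-x\rangle\big).$$
Then $u\leq u_0$, with equality at each $x$ occurring in the supremum, and all the
slopes $y$ lie in $B_R$. So $u$ is $R$-Lipschitz and $y\in\partial u(x)$ on the
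support of $\pi$.

\begin{thebibliography}{99}

\bibitem{BM} E. Bacry, J.-F. Muzy, Log-infinitely divisible multifractal processes,
{\it Comm. Math. Phys.} {\bf 236} (2003), 449--475.

\bibitem{BJ} A. Berlinkov, E. J\"arvenp\"a\"a, Porosities of Mandelbrot percolation,
arXiv:1606.08655.

\bibitem{Bre} Y. Brenier, Polar factorization and monotone rearrangement of
vector-valued functions, {\it Comm. Pure Appl. Math.} {\bf 44} (1991), 375--417.

\bibitem{GM} W. Gangbo, R. J. McCann, The geometry of optimal transportation,
{\it Acta Math.} {\bf 177} (1996), 113--161.

\bibitem{GKS} J. Garnett, R. Killip, R. Schul, A doubling measure on $\R^d$ can
charge a rectifiable curve, {\it Proc. Amer. Math. Soc.} {\bf 138} (2010),
1673--1679.

\bibitem{Gig} N. Gigli, On the inverse implication of Brenier--McCann theorems and
the structure of $(\mathcal P_2(M),W_2)$, {\it Methods Appl. Anal.} {\bf 18} (2011),
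127--158.

\bibitem{JJ} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, A. K\"aenm\"aki, T. Rajala,
S. Rogovin, V. Suomala, Packing dimension and Ahlfors regularity of porous sets in
metric spaces, arXiv:1701.08593.

\bibitem{KSS} A. K\"aenm\"aki, T. Sahlsten, P. Shmerkin, Dynamics of the scenery flow
and geometry of measures, arXiv:1401.0231.

\bibitem{kah} J.-P. Kahane, Sur le chaos multiplicatif, {\it Ann. Sci. Math.
Qu\'ebec} {\bf 9} (1985), 105--150.

\bibitem{rv2} R. Rhodes, V. Vargas, Multidimensional multifractal random measures,
{\it Electron. J. Probab.} {\bf 15} (2010), 241--258.

\bibitem{RV} R. Rhodes, V. Vargas, Optimal transport for multifractal random
measures. Applications, arXiv:1009.0133 (2010).

\bibitem{Roc} R. T. Rockafellar, {\it Convex Analysis}, Princeton University Press,
1970.

\bibitem{Shm} P. Shmerkin, The dimension of weakly mean porous measures: a
probabilistic approach, arXiv:1010.1394.

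\bibitem{Vil} C. Villani, {\it Topics in Optimal Transportation}, Graduate Studies in
Mathematics {\bf 58}, American Mathematical Society, 2003.

\bibitem{Zaj} L. Zaj\'{\i}\v{c}ek, On the differentiation of convex functions in
finite and infinite dimensional spaces, {\it Czechoslovak Math. J.} {\bf 29} (1979),
340--348.

\end{thebibliography}

\end{document}
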